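\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\mr}{\mathrm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\pd}{\partial}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Classification of solvable spherical subgroups]{A short proof of the classification\\of solvable spherical subgroups}
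\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Avdeev's classification of
connected solvable spherical subgroups of a semisimple algebraic
group. The simple root vectors are realized as monomial vector
fields, and the active roots are read off from the resulting partial
orientation of the Dynkin diagram.
\end{abstract}

\maketitle

\sloppy

\section{Introduction}

\subsection{}

A closed subgroup $H$ of a connected semisimple complex algebraic
group $G$ is called \emph{spherical} when $G/H$ contains an open
orbit of a Borel subgroup. The reductive spherical subgroups were
listed by Kr\"amer~\cite{Kr} in 1979 for simple $G$, and by
Mikityuk~\cite{Mi} and Brion~\cite{Br} in 1986--1987 in general. In
2001 Luna~\cite{Lu01} proposed a combinatorial classification of all
spherical subgroups, which has since been completed; for its history
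see the introduction of~\cite{Av2}.

Two further classifications are specific to solvable subgroups. In
1993 Luna~\cite{Lu93} described the wonderful subgroups lying in a
Borel subgroup by means of so-called admissible maps. His method,
worked out in full in~\cite[\S\,4]{Av2}, rests on wonderful
completions and on the automorphism groups of complete toric
varieties. In 2011 Avdeev~\cite{Av1} classified all connected
solvable spherical subgroups explicitly, in terms of their active
roots. His proof takes close to thirty lemmas. It examines active
roots singly and in pairs, goes through the root systems type by
type, and then rebuilds much of the theory from the axioms to obtain
existence. The dictionary between the two classifications
in~\cite[\S\,5]{Av2} takes the results of~\cite{Av1} as input.

Here we give a direct proof of Avdeev's classification, that is, of
Theorems~4, 5, and~6 of~\cite{Av1}, which keep their numbers below.
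The starting point is that the simple root vectors act on a certain
affine space by monomial vector fields. After that, Serre's relations
give existence, the Leibniz rule lists the active roots, and what
remains is a statement about subtrees of the Dynkin diagram. We need
no completions, no toric geometry, and no lists of positive roots.

Several ideas are borrowed. Up to notation, the markings
of~\S\,\ref{markings} are Luna's admissible maps, and realizing them
by monomial derivations subject to Serre's relations also belongs to
his approach as presented in~\cite[\S\,4]{Av2}. The interpretation of
active roots as special Demazure roots of the toric variety $B/H$,
which corresponds to our constant vector fields, appears in the paper
of Gandini and Pezzini~\cite{GP}, who build on~\cite{Av1,Av2}. The
choice of a node in our verification of condition~$(\mr C)$ and the
two-step plan of~\S\,\ref{conjugacy} follow~\cite{Av1}. Our
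contribution is to work on the affine space from the outset, to
compute all active roots there by one recursion, and to match the
outcome with Avdeev's axioms directly. No result of the papers just
mentioned enters the proofs.

\subsection{}

We work over $\mb C$, and subgroups are closed. Lie algebras are
written in the matching Gothic letters. We choose in $G$ opposite
Borel subgroups $B$, $B^-$ with common maximal torus $T$ and write:

$U$ for the unipotent radical of $B$;

$W = N_G(T)/T$ for the Weyl group;

$\De_+$ and $\Pi$ for the sets of positive and of simple roots;

$e_\ga$ for a basis vector of the root subspace $\mf g_\ga$;

$r_\al$ for the reflection in $\al \in \Pi$;

$a(\be,\al)$ for the integer defined by $r_\al(\be) = \be +
a(\be,\al)\al$.

A subgroup is \emph{standardly embedded in $B$} if it has the form $H
= S \ltimes N$ with a subtorus $S \subset T$ and a subgroup $N
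\subset U$. Any connected solvable subgroup can be brought to this
form by conjugation. Given $S$, we let $\tau \colon \mf X(T) \otimes
\mb Q \to \mf X(S) \otimes \mb Q$ be the restriction of characters.

\subsection{}

The argument is arranged as follows.

In \S\,\ref{criterion} we put triangular coordinates on $U/N$. They
yield the criterion of sphericity (Theorem~\ref{thm_criterion}). They
also show that for spherical $H$ the group $N$ comes from a
\emph{marking}, which is a system of arrows on the Dynkin diagram
together with an equivalence relation on nodes
(Theorem~\ref{thm_marking}).

In \S\,\ref{active} we identify the active roots with the trees grown
along these arrows (Theorem~\ref{thm_active}) and determine the
possible tori~$S$.

In \S\,\ref{main} we show that markings correspond bijectively to
Avdeev's triples $(\mr M,\pi,\sim)$. This proves uniqueness
(Theorem~\ref{thm_uniqueness}) and existence
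(Theorem~\ref{thm_existence}) together.

In \S\,\ref{conjugacy} we pass from conjugacy under $T$ to conjugacy
under $G$ (Theorem~\ref{thm_conjugacy}), and \S\,\ref{examples} gives
two examples.

\subsection{Conventions and standard facts.}

The rational span of a set $A$ of characters is $\langle A \rangle$.
Simple roots are also called \emph{nodes}. The support $\Supp \ga$ of
a sum $\ga$ of simple roots is the set of nodes occurring in it, and
we say that $\ga$ \emph{contains} these nodes. The support of a root
is connected. A \emph{vector field} is a derivation of a polynomial
algebra.

Besides the basic structure theory of algebraic groups~\cite{Hum}, we
use two facts.

$(\mr F)$ Each connected component of the Dynkin diagram either is a
chain with at most one multiple edge, or has no multiple edges and
consists of three chains (\emph{legs}) attached to one
\emph{trivalent} node. In particular, there are no cycles.

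$(\mr S)$ (Serre's theorem, see~\cite[Ch.~VI]{Ser}
or~\cite[Theorem~9.11]{Kac}.) The Lie algebra $\mf u$ has generators
$e_\al$, $\al \in \Pi$, and defining relations $(\ad
e_\al)^{1+a(\be,\al)} e_\be = 0$ for $\al \ne \be$.

\section{Criterion of sphericity and markings}\label{criterion}

\subsection{}

Let $H = S \ltimes N$ be standardly embedded in $B$, and let $\vf_1,
\ldots, \vf_K$ be the weights of $S$ in $\mf u/\mf n$, listed with
multiplicities. The group $SU$ acts on $U/N = SU/H$. The next lemma
is standard (compare~\cite[Lemma~1.4]{Mon}), and the theorem after it
is~\cite[Theorem~1]{Av1}.

\begin{lemma}\label{coordinates}
After renumbering the $\vf_i$, one can identify $U/N$ with the space
$\mb C^K$ with coordinates $x_1, \ldots, x_K$ so that the coset $N$
is the origin and:

\textup{(a)} an element $s \in S$ multiplies the $i$th coordinate of
a point by $\vf_i(s)$;

\textup{(b)} the elements of $\mf u$ act by vector fields of the form
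$\sum_i f_i(x_1, \ldots, x_{i-1})\, \pd_i$, where $\pd_i = \pd/\pd
x_i$.
\end{lemma}

\begin{proof}
The normalizer in $\mf u$ of a proper $S$-stable subalgebra is
$S$-stable and strictly larger. Hence there is a chain $U = N_0
\supset N_1 \supset \ldots \supset N_K = N$ with $N_{i-1} = \exp(\mb
C v_i) \ltimes N_i$, where $v_i$ is an $S$-eigenvector of weight
$\vf_i$. The map
$$
(x_1, \ldots, x_K) \mapsto \exp(x_1v_1) \cdots \exp(x_Kv_K) N
$$
is an isomorphism $\mb C^K \to U/N$ satisfying~(a). For $u \in U$
write
$$
u \exp(x_1v_1) \cdots \exp(x_{i-1}v_{i-1}) \in \exp(y_1v_1) \cdots
\exp(y_iv_i) N_i.
$$
Here $y_i$ depends only on $u, x_1, \ldots, x_{i-1}$. Since
$\exp(x_iv_i)$ normalizes $N_i$, the $i$th coordinate of $u \cdot
(x_1, \ldots, x_K)$ is $x_i + y_i$. This gives~(b).
\end{proof}

\begin{theorem}\label{thm_criterion}
The subgroup $H$ is spherical if and only if $\vf_1, \ldots, \vf_K$
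are linearly independent.
\end{theorem}

\begin{proof}
The set $B^-U \simeq B^- \times U$ is open in $G$, and for $u \in U$
the double coset $B^-uH$ is the product of $B^-$ and $\bigcup_{s \in
S} sus^{-1}N$. So $B^-$ has an open orbit in $G/H$ exactly when $S$
has one in $U/N$. By Lemma~\ref{coordinates}(a) this means that
$(\vf_1, \ldots, \vf_K) \colon S \to (\mb C^\times)^K$ is surjective.
\end{proof}

\subsection{}\label{markings}

We now describe the unipotent radicals that can occur.

\begin{dfn}
A \emph{marking} $\Ga = (\Pi_0, \approx, m)$ consists of a subset
$\Pi_0 \subset \Pi$, an equivalence relation $\approx$ on $\Pi_0$,
and integers $m(\be,\al) \ge 0$, where $\al,\be \in \Pi_0$, such
that:

$(\Ga 1)$ $m(\be,\al) = m(\be,\al')$ whenever $\al \approx \al'$;

$(\Ga 2)$ $m(\be,\al)\, m(\al,\be) = 0$ for all $\al, \be$, including
$\al = \be$;

$(\Ga 3)$ $m(\be,\al) \le a(\be,\al)$ for $\al \ne \be$.
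\end{dfn}

The letter $C$ will denote a class of $\approx$, and $[\be]$ the
class of $\be$. By $(\Ga 1)$ the notation $m(\be,C)$ makes sense.
Take one variable $x_C$ for each class, write $\pd_C = \pd/\pd x_C$,
and for $\be \in \Pi_0$ set
$$
D_\be = p_\be\, \pd_{[\be]}, \qquad p_\be = \prod_C x_C^{m(\be,C)}.
$$
For $\be \in \Pi \setminus \Pi_0$ set $D_\be = 0$.

\begin{lemma}\label{serre}
Assume $(\Ga 1)$ and $(\Ga 2)$. Then the fields $D_\be$ satisfy the
relations in $(\mr S)$ if and only if $(\Ga 3)$ holds.
\end{lemma}

\begin{proof}
Only pairs of distinct $\al,\be \in \Pi_0$ matter, and by $(\Ga 2)$
we may assume $m(\al,\be) = 0$. Then $p_\al$ involves neither
$x_{[\al]}$ nor $x_{[\be]}$, so
$$
(\ad D_\al)^k D_\be = p_\al^k \,\bigl(\pd_{[\al]}^k p_\be\bigr)\,
\pd_{[\be]}.
$$
This vanishes exactly for $k > m(\be,\al)$. Thus the relation $(\ad
D_\al)^{1+a(\be,\al)} D_\be = 0$ is equivalent to $m(\be,\al) \le
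a(\be,\al)$. If $\al,\be$ are not adjacent, the relation with $\al$
and $\be$ exchanged is the same one. If they are adjacent, it holds
automatically: both $D_\be$ and $[D_\al,D_\be]$ have the form
$f\pd_{[\be]}$ with $f$ independent of $x_{[\be]}$, so they commute.
\end{proof}

By $(\mr S)$, a marking $\Ga$ therefore defines a homomorphism
$\rho_\Ga \colon e_\be \mapsto D_\be$ from $\mf u$ to the Lie algebra
of vector fields. The elements $\xi$ such that $\rho_\Ga(\xi)$
vanishes at the origin form a subalgebra $\mf n_\Ga \subset \mf u$.
Let $N_\Ga = \exp \mf n_\Ga$.

\begin{theorem}\label{thm_marking}
If a spherical subgroup $H = S \ltimes N$ is standardly embedded in
$B$, then $tNt^{-1} = N_\Ga$ for some marking $\Ga$ and some $t \in
T$.
\end{theorem}

\begin{proof}
Let $\rho$ be the action of $\mf u$ on $\mb C[U/N] = \mb C[x_1,
\ldots, x_K]$; then $\mf n$ consists of those $\xi$ for which
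$\rho(\xi)$ vanishes at the origin. The field $x_1^{m_1} \cdots
x_{i-1}^{m_{i-1}} \pd_i$ has $S$-weight $\vf_i - \sum_{j<i}
m_j\vf_j$, and by Theorem~\ref{thm_criterion} different such fields
have different weights. Since $\rho(e_\be)$ has weight $\tau(\be)$,
Lemma~\ref{coordinates}(b) shows that for $\be \in \Pi$ either
$\rho(e_\be) = 0$ or
$$
\rho(e_\be) = c_\be\, p_\be\, \pd_{i(\be)},
$$
where $c_\be \ne 0$ and $p_\be$ is a monomial in the $x_j$ with $j <
i(\be)$.

Let $\Pi_0$ be the set of nodes of the second kind, let $\al \approx
\be$ mean $i(\al) = i(\be)$, and let $m(\be,\al)$ be the degree of
$p_\be$ in $x_{i(\al)}$. Every index $i$ equals some $i(\be)$, as
otherwise $x_i$ would be a non-constant $U$-invariant function on
$U/N$. So the variables correspond to the classes. Conditions $(\Ga
1)$ and $(\Ga 2)$ hold by construction, and $(\Ga 3)$ by
Lemma~\ref{serre}. Choose $t \in T$ with $\be(t) = c_\be$ for all
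$\be \in \Pi_0$. Then $\rho = \rho_\Ga \circ \Ad(t)$, whence
$\Ad(t)\mf n = \mf n_\Ga$.
\end{proof}

\section{Active roots}\label{active}

Fix a marking $\Ga$, and write $\rho = \rho_\Ga$, $\mf n = \mf
n_\Ga$.

\subsection{}

If $m(\be,\al) > 0$, we draw an \emph{arrow} $\be \to \al$ of
\emph{multiplicity} $m(\be,\al)$; we also write $\be \to [\al]$. By
$(\Ga 2)$ and $(\Ga 3)$, arrows run along edges of the Dynkin
diagram, at most one on each edge. Hence there are no oriented
cycles. A node of $\Pi_0$ receiving no arrow is a \emph{source}. By
$(\Ga 1)$, a node equivalent to a source is a source.

\begin{dfn}\label{def_tree}
Let $A \subset \Pi_0$ be connected, let $\be \in A$, and suppose
that:

(i) each edge of $A$ carries an arrow pointing away from $\be$;

(ii) $|A \cap C| = 1$ whenever $\de \in A$ and $\de \to C$.

\noindent Let $k_\de$ be the product of the multiplicities along the
path from $\be$ to $\de$, so that $k_\be = 1$. We call $\ga =
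\sum_{\de \in A} k_\de \de$ a \emph{tree} with \emph{top} $\pi(\ga) =
\be$.
\end{dfn}

By (i), the top is determined by $\ga$. Let $\Psi_C$ be the set of
trees with top in $C$. Deleting the top $\be$ breaks a tree into
smaller trees, one for each class $C$ with $\be \to C$. Conversely,
any such trees lie in different components of $\Pi \setminus \{\be\}$
and can be joined to $\be$. Thus the trees with top $\be$ are exactly
the sums
\begin{equation}\label{recursion}
\ga = \be + \sum_{C \,:\, \be \to C} m(\be,C)\, \ga_C, \qquad \ga_C
\in \Psi_C.
\end{equation}
Since there are no oriented cycles, it follows that every node of
$\Pi_0$ is the top of a tree, that every arrow lies in a tree, and
that every tree extends to one whose top is a source.

\begin{lemma}\label{trees}
\textup{(a)} Distinct nodes of a tree are not equivalent.

\textup{(b)} If $m(\be,C) \ge 2$, then $|C| = |\Psi_C| = 1$.
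\end{lemma}

\begin{proof}
(a) One of the two nodes receives an arrow from a node of the tree;
apply~(ii).

(b) Each node of $C$ is joined to $\be$ by a multiple edge. By $(\mr
F)$, $C$ is a single node and lies in a chain. This node and all
nodes reachable from it receive an arrow, so each emits at most one.
Hence (ii) leaves no choice.
\end{proof}

\subsection{}

The following notions come from~\cite{Av1}. A root $\ga \in \De_+$ is
\emph{active} if $e_\ga \notin \mf n$. An active root $\ga$ is
\emph{maximal} if $\ga + \De_+$ contains no active root. A node $\be
\in \Supp \ga$ is \emph{associated} with an active root $\ga$ if, in
every decomposition of $\ga$ into two positive roots, a summand is
active exactly when it does not contain~$\be$.

\begin{theorem}\label{thm_active}
\textup{(a)} The active roots are exactly the trees, and $\rho(\mf
g_\ga) = \mb C\,\pd_C$ for $\ga \in \Psi_C$.

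\textup{(b)} The top of a tree is the unique node associated with it.

\textup{(c)} A tree is a maximal active root if and only if its top
is a source.
\end{theorem}

\begin{proof}
(a) Let $\ga$ be given by~\eqref{recursion}. By induction, each
$\ga_C$ is a root with $\rho(\mf g_{\ga_C}) = \mb C\,\pd_C$. Bracket
$e_\be$ with each $e_{\ga_C}$ exactly $m(\be,C)$ times, in any order.
Under $\rho$ this differentiates $p_\be$ down to a non-zero constant,
so none of the successive brackets vanishes. Therefore $\ga$ is an
active root, $\rho(\mf g_\ga) = \mb C\,\pd_{[\be]}$, and
\begin{equation}\label{difference}
\ga - \ga_C \in \De_+ \quad \text{whenever } \be \to C.
\end{equation}

Conversely, let $\ga$ be active. The operator $\rho(e_\ga)$ is a
linear combination of products $D_{\be_k} \cdots D_{\be_1}$ with
$\be_1 + \ldots + \be_k = \ga$, and one of them sends some $x_C$ to a
polynomial not vanishing at the origin. So it suffices to prove the
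following claim: \emph{if $D_{\be_k} \cdots D_{\be_1}(x_{C_1} \cdots
x_{C_r})$ does not vanish at the origin, then $\be_1 + \ldots + \be_k
\in \Psi_{C_1} + \ldots + \Psi_{C_r}$.} (The $C_j$ need not be
distinct.)

If $k = 0$, then $r = 0$. If $k > 0$, then $\be_1$ lies in some
$C_j$, say in $C_1$, and $D_{\be_1}$ turns the monomial into a
multiple of $p_{\be_1} x_{C_2} \cdots x_{C_r}$. By induction, $\be_2
+ \ldots + \be_k$ is a sum of trees, one for each factor of the new
monomial. By Lemma~\ref{trees}(b), equal factors of $p_{\be_1}$ give
equal trees. So by~\eqref{recursion} the trees coming from
$p_{\be_1}$ add up with $\be_1$ to an element of $\Psi_{C_1}$.

(b) Let $\be = \pi(\ga)$ and $\ga = \ga' + \ga''$ with $\ga', \ga''
\in \De_+$. Since $k_\be = 1$, only one summand contains $\be$, say
$\ga''$. By Lemma~\ref{trees}(a), $\ga'$ contains no node of $[\be]$,
so $\rho(e_{\ga'})x_{[\be]} = 0$. Hence
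$$
\rho(e_{\ga'})\rho(e_{\ga''})\,x_{[\be]} =
\rho([e_{\ga'},e_{\ga''}])\,x_{[\be]},
$$
which is a non-zero constant by~(a). So $\rho(e_{\ga'})$ does not
vanish at the origin, and $\rho(e_{\ga''})$ is not a constant field.
Thus $\ga'$ is active and, by~(a), $\ga''$ is not. This shows that
$\be$ is associated with $\ga$. Any other node of $\ga$ lies in one
of the active roots $\ga_C$ and is ruled out by~\eqref{difference}.

(c) Let $\ga \in \Psi_C$. If $\be \to C$ for some $\be$, then $\ga$
can serve as $\ga_C$ in~\eqref{recursion}, so it is not maximal
by~\eqref{difference}. Otherwise no $p_\be$ involves $x_C$, so
$\pd_C$ commutes with $\rho(\mf u)$. Then $\rho([e_\ga, \mf u]) = 0$,
and $\ga$ is maximal.
\end{proof}

\subsection{}

Let $\mr M$ be the set of trees whose top is a source. For $\mu,\nu
\in \mr M$ let $\mu \sim \nu$ mean $\pi(\mu) \approx \pi(\nu)$. We
set $\Upsilon_0(\Ga) = (\mr M, \pi, \sim)$, with $\pi$ restricted to
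$\mr M$. To any such triple we attach the spaces
\begin{equation}\label{RL}
R = \Bigl\langle\, \bigcup_{\mu \in \mr M} \Supp \mu \Bigr\rangle,
\qquad L = \langle \mu - \nu \mid \mu,\nu \in \mr M,\ \mu \sim \nu
\rangle.
\end{equation}
In the present case $R = \langle \Pi_0 \rangle$.

\begin{proposition}\label{torus}
For a subtorus $S \subset T$ the following are equivalent:

\textup{(1)} $S$ normalizes $N_\Ga$ and $S \ltimes N_\Ga$ is
spherical;

\textup{(2)} $\Ker \tau|_R = L$.

\noindent In this case two trees have the same restriction to $S$ if
and only if their tops are equivalent.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm_active}(a), there are constants $b_\ga \ne 0$
such that $\mf n$ consists of the vectors $\sum \xi_\ga e_\ga \in \mf
u$ with
\begin{equation}\label{equations}
\sum_{\ga \in \Psi_C} b_\ga \xi_\ga = 0 \quad \text{for every class }
C.
\end{equation}
So $S$ normalizes $\mf n$ exactly when $\tau$ takes a single value
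$\vf_C$ on each $\Psi_C$, and then the $\vf_C$ are the weights of
$\mf u/\mf n$. In view of Theorem~\ref{thm_criterion}, it remains to
show that each $\Psi_C$ maps to a single vector of $R/L$ and that
these vectors form a basis.

Let $\ga,\ga' \in \Psi_C$. If $\be \to C$, then by~\eqref{recursion}
$m(\be,C)(\ga - \ga')$ is a difference of two trees with top $\be$.
Going back along arrows until we reach a source, we get $\ga - \ga'
\in L$. The resulting vectors span $R/L$, because \eqref{recursion}
expresses each $\be \in \Pi_0$ through trees. To see that they are
independent, take a space with basis $\{\varepsilon_C\}$ and map $R$
to it by $\be \mapsto \varepsilon_{[\be]} - \sum_C
m(\be,C)\varepsilon_C$. By~\eqref{recursion} and induction this map
sends $\Psi_C$ to $\varepsilon_C$, and hence it factors through
$R/L$.
\end{proof}

\section{Uniqueness and existence theorems}\label{main}

\subsection{}

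Let $H = S \ltimes N$ be spherical and standardly embedded in $B$.
Its \emph{set of combinatorial data} is $\Upsilon(H) = (S, \mr M,
\pi, \sim)$, where $\mr M$ is the set of maximal active roots of $\mf
n$, $\pi(\mu)$ is the node associated with $\mu$, and $\mu \sim \nu$
means $\tau(\mu) = \tau(\nu)$. Conjugation by $T$ does not change the
active roots, so $\pi$ is well defined by Theorems~\ref{thm_marking}
and~\ref{thm_active}(b).

To state Avdeev's axioms, consider a set $\mr M \subset \De_+$, a map
$\pi \colon \mr M \to \Pi$, and an equivalence relation $\sim$ on
$\mr M$. For distinct $\mu,\nu \in \mr M$ put $I = \Supp \mu \cap
\Supp \nu$. We say that $\mu, \nu$ \emph{touch} if $I$ is a single
node $\de$ having exactly one neighbour in each support. We say that
they \emph{overlap} if $\Supp \mu \cup \Supp \nu$ consists of a node
$\de$ with three nonempty legs $A_1, A_2, A_3$, the root $\mu$ is the
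sum of the nodes of $A_1 \cup \{\de\} \cup A_3$, and $\nu$ is the sum
of the nodes of $A_2 \cup \{\de\} \cup A_3$. In both situations $\de$
is the \emph{junction}. The five mutual positions of~\cite{Av1} are:

$(\mr D0)$ $I = \varnothing$;

$(\mr D1)$ $\mu,\nu$ touch, and $\pi(\mu), \pi(\nu) \notin I$;

$(\mr D2)$ $\mu,\nu$ overlap, and $\pi(\mu), \pi(\nu) \notin I$;

$(\mr E1)$ $\mu,\nu$ touch, $\pi(\mu) = \pi(\nu) = \de$, and $\mu -
\de,\ \nu - \de \in \De_+$;

$(\mr E2)$ $\mu,\nu$ overlap, and $\pi(\mu) = \pi(\nu) \in I$.

\smallskip

\noindent The axioms are:

$(\mr A)$ for each $\mu \in \mr M$ we have $\pi(\mu) \in \Supp \mu$,
and either all nodes of $\mu$ have coefficient~$1$, or $\Supp \mu$
has an edge of multiplicity $d \ge 2$, the long nodes have
coefficient~$1$, the short nodes have a common coefficient $k$ with
$2 \le k \le d$, and $\pi(\mu)$ is long;

$(\mr D)$ inequivalent roots of $\mr M$ are in position $(\mr D0)$,
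$(\mr D1)$, or $(\mr D2)$;

$(\mr E)$ distinct equivalent roots of $\mr M$ are in one of the five
positions;

$(\mr C)$ each root of $\mr M$ contains a node that no other root of
$\mr M$ contains;

$(\mr T)$ $\Ker \tau|_R = L$, with $R$ and $L$ as in~\eqref{RL}.

\smallskip

The first alternative in $(\mr A)$ is row~1 of~\cite[Table~1]{Av1},
and the second consists of rows~2--6.

\begin{theorem}[Uniqueness]\label{thm_uniqueness}
For a connected solvable spherical subgroup $H$ standardly embedded
in $B$, the set $\Upsilon(H)$ satisfies $(\mr A)$, $(\mr D)$, $(\mr
E)$, $(\mr C)$, $(\mr T)$ and determines $H$ up to conjugation
by~$T$.
\end{theorem}

\begin{theorem}[Existence]\label{thm_existence}
Every quadruple $(S, \mr M, \pi, \sim)$, with $S$ a subtorus of $T$,
that satisfies $(\mr A)$, $(\mr D)$, $(\mr E)$, $(\mr C)$, $(\mr T)$
equals $\Upsilon(H)$ for some such subgroup~$H$.
\end{theorem}

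Both theorems reduce to a statement about the Dynkin diagram.

\begin{proposition}\label{bijection}
The map $\Ga \mapsto \Upsilon_0(\Ga)$ is a bijection from the
markings onto the triples satisfying $(\mr A)$, $(\mr D)$, $(\mr E)$,
$(\mr C)$.
\end{proposition}

\begin{proof}[Proof of Theorems~\textup{\ref{thm_uniqueness}}
and~\textup{\ref{thm_existence}}] By Theorem~\ref{thm_marking} and
Proposition~\ref{torus}, the subgroups in question are, up to
conjugation by $T$, exactly the groups $S \ltimes N_\Ga$ with $(S,
\Upsilon_0(\Ga))$ satisfying $(\mr T)$. By Theorem~\ref{thm_active}
and Proposition~\ref{torus} we have $\Upsilon(S \ltimes N_\Ga) = (S,
\Upsilon_0(\Ga))$. Now apply Proposition~\ref{bijection}.
\end{proof}

The rest of this section proves Proposition~\ref{bijection}.

\subsection{}

Suppose a triple satisfies $(\mr A)$, $(\mr D)$, $(\mr E)$. For $\mu
\in \mr M$ we call $\pi(\mu)$ the top and orient $\Supp \mu$ away
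from it. We can then speak of the \emph{parent} and the
\emph{children} of a node in $\mu$. The \emph{branch} of $\mu$ at
$\eta$ consists of $\eta$ and all its descendants.

Let $\mu,\nu$ be in position $(\mr E1)$ or $(\mr E2)$. Their junction
has one child $\eta \in \Supp \mu \setminus I$ and one child $\eta'
\in \Supp \nu \setminus I$. We call $\eta, \eta'$ the \emph{twins} of
the pair $\mu,\nu$. The set $\Supp \mu \setminus I$ is the branch of
$\mu$ at $\eta$, and $\Supp \nu \setminus I$ is the branch of $\nu$
at~$\eta'$.

\begin{lemma}\label{child}
Let $\mu,\nu \in \mr M$ both contain $\de$, and let $\eta$ be a child
of $\de$ in $\mu$ that $\nu$ does not contain. Then $\mu,\nu$ are in
position $(\mr E1)$ or $(\mr E2)$, their junction is $\de$, and
$\eta$ is one of their twins.
\end{lemma}

\begin{proof}
Only one edge leads from $I$ to $\Supp \mu \setminus I$, and it
starts at the junction. In positions $(\mr D1)$ and $(\mr D2)$ it
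leads towards $\pi(\mu)$, hence to a parent.
\end{proof}

\subsection{}\label{necessity}

Let $(\mr M,\pi,\sim) = \Upsilon_0(\Ga)$. We verify the axioms and
then recover $\Ga$.

\emph{Axiom $(\mr A)$.} By $(\Ga 3)$ and $(\mr F)$, a tree has at
most one arrow of multiplicity $k \ge 2$. Such an arrow runs along an
edge of multiplicity at least $k$, from the long nodes to the short
ones. So $(\mr A)$ follows from Definition~\ref{def_tree}.

\emph{Axioms $(\mr D)$ and $(\mr E)$.} Let $\mu \ne \nu$ and $I \ne
\varnothing$; note that $I$ is connected. The only source in a root
of $\mr M$ is its top. Hence the two supports differ, and either
$\pi(\mu), \pi(\nu) \notin I$, or $\pi(\mu) = \pi(\nu)$ and $\mu \sim
\nu$.

A node $\de \in I$ has equally many neighbours in $\mu$ and in $\nu$:
one for each class $C$ with $\de \to C$, and one more if $\de$ is not
a source. So it has equally many neighbours in $\Supp \mu \setminus
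I$ and in $\Supp \nu \setminus I$. This number is at most $1$ by
$(\mr F)$, and it equals $1$ for some $\de$ because the supports
differ. If $|I| = 1$, the roots touch. If $|I| \ge 2$, any such $\de$
has a third neighbour in $I$. By $(\mr F)$, $\de$ is then unique and
its component has no multiple edges, so the roots overlap.

Finally, suppose the roots touch at their common top $\de$. Then $\de
\to C$ for just one class $C$, and $|C| \ge 2$. By
Lemma~\ref{trees}(b) and~\eqref{recursion}, $\mu - \de$ and $\nu -
\de$ are trees, hence roots. This proves $(\mr D)$ and $(\mr E)$.

We note that \emph{twins are equivalent}. Indeed, by (ii) the root
$\nu$ contains a node of $[\eta]$. This node is adjacent to the
junction and lies outside $\mu$ by Lemma~\ref{trees}(a), so it
is~$\eta'$.

\emph{Axiom $(\mr C)$.} If no other root of $\mr M$ has top
$\pi(\mu)$, then none contains $\pi(\mu)$. Otherwise choose $\nu \ne
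\mu$ with the same top and with $|I|$ as large as possible. Let $\de$
be the junction and $\eta,\eta'$ the twins. Suppose that $\eta$ lies
in some $\la \in \mr M$, $\la \ne \mu$. By $(\Ga 1)$ the parent of
$\eta$ in $\la$ is adjacent to both twins, so it is $\de$. Hence
$\la$ and $\mu$ share two nodes and must overlap. Neither contains
$\eta'$, by Lemma~\ref{trees}(a), so their junction is a trivalent
node other than $\de$. By $(\mr F)$, $\de$ is not trivalent, so
$\mu,\nu$ touch and $\de$ is their top. Then $\la$ also has top $\de$
and shares more nodes with $\mu$ than $\nu$ does. This contradiction
shows that only $\mu$ contains~$\eta$.

\emph{Injectivity.} The marking is recovered by three rules:

$(\mr R1)$ $\Pi_0 = \bigcup_{\mu \in \mr M} \Supp \mu$;

$(\mr R2)$ $m(\de,\eta) = k_\eta/k_\de$ if $\eta$ is a child of $\de$
in some $\mu = \sum k_\al \al \in \mr M$, and $m(\de,\eta) = 0$
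otherwise;

$(\mr R3)$ two distinct nodes are equivalent exactly when they are
twins or are the tops of equivalent roots of $\mr M$.

The first two hold because every node of $\Pi_0$ and every arrow lies
in a root of $\mr M$. For the third, it remains to show that distinct
equivalent non-sources $\eta,\eta'$ are twins. Take $\mu \in \mr M$
containing $\eta$ and replace its branch at $\eta$ by the support of
a tree with top $\eta'$. This gives a root $\nu \in \mr M$, and
$\eta,\eta'$ are the twins of $\mu,\nu$.

\subsection{}

To prove surjectivity, take a triple satisfying $(\mr A)$, $(\mr D)$,
$(\mr E)$, $(\mr C)$ and define $\Ga$ by $(\mr R1)$--$(\mr R3)$.

\emph{Step}~1: \emph{the arrows.} By $(\mr A)$, the ratio in $(\mr
R2)$ is an integer between $1$ and $a(\de,\eta)$. Two supports share
an edge only if the roots overlap. Then both ratios equal $1$, and
the edge is oriented in the same way in both: away from the junction
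in $(\mr D2)$, and away from the common top in $(\mr E2)$. So $m$ is
well defined and satisfies $(\Ga 2)$ and $(\Ga 3)$.

By $(\mr D)$ and $(\mr E)$, if $\nu$ contains $\pi(\mu)$, then
$\pi(\nu) = \pi(\mu)$ and $\nu \sim \mu$. Hence the sources are
exactly the tops, $\approx$ is an equivalence relation on them, and
$\pi(\mu) \approx \pi(\nu)$ if and only if $\mu \sim \nu$.

\emph{Step}~2: \emph{the twins.} Let $\eta,\eta'$ be the twins of a
pair $\mu,\nu$ with junction $\de$. We claim:

\smallskip

$(*)$ \emph{any $\la \in \mr M$ containing $\eta$ contains $\de$, and
$\de$ has the same children in $\la$ as in~$\mu$.}

\smallskip

We may assume $\la \ne \mu$. The root $\nu$ contains all nodes of
$\mu$ outside the branch at $\eta$, so by $(\mr C)$ the root $\la$
does not contain this whole branch. Thus $\la$ contains some node
$\zeta$ of the branch but misses one of its children in $\mu$. By
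Lemma~\ref{child}, $\la$ and $\mu$ have the same top, and their
supports differ only in nodes farther from the top than $\zeta$. This
proves~$(*)$.

Of course, $(*)$ also holds for $\eta'$ and $\nu$. It follows that no
root of $\mr M$ contains both twins, and that each twin receives an
arrow only from $\de$. These two arrows have multiplicity~$1$. This
is clear in position $(\mr E2)$. In position $(\mr E1)$,
$m(\de,\eta)$ divides all coefficients of the root $\mu - \de$, and
roots are primitive in the root lattice; likewise for $\eta'$. This
gives~$(\Ga 1)$.

For transitivity, let $\eta,\eta''$ be the twins of a pair
$\mu_1,\nu_1$, with $\eta'' \ne \eta'$. Their junction sends an arrow
to $\eta$, so it is $\de$. By $(*)$, the children of $\de$ in $\mu$
and in $\mu_1$ form the same set $P \sqcup \{\eta\}$. Its children in
$\nu$ and in $\nu_1$ then form the sets $P \sqcup \{\eta'\}$ and $P
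\sqcup \{\eta''\}$, so $\eta',\eta''$ are twins by Lemma~\ref{child}.
Thus $\Ga$ is a marking.

\emph{Step}~3: \emph{each $\mu \in \mr M$ is a tree of $\Ga$.}
Condition (i) holds and the coefficients are right by construction.
For (ii), let $\de \in \Supp \mu$ and $\de \to \eta$. Then $\eta$ is
a child of $\de$ in some root of $\mr M$, so by Lemma~\ref{child} the
root $\mu$ contains $\eta$ or a twin of $\eta$. By Step~2 it contains
only one node of $[\eta]$.

\emph{Step}~4: \emph{each tree $\ga$ whose top is a source lies in
$\mr M$.} Choose $\mu \in \mr M$ with the same top, sharing as many
nodes with $\ga$ as possible. Suppose $\mu \ne \ga$. As both are
trees, there are a common node $\de$ and a class $C$ with $\de \to C$
in which $\mu$ has a node $\eta$ and $\ga$ has a different node
$\eta'$. The node $\eta'$ is a child of $\de$ in some $\nu \in \mr
M$, and $\nu$ does not contain $\eta$. By Lemma~\ref{child}, $\nu$
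has the same top as $\mu$ and contains all nodes of $\mu$ outside the
branch at $\eta$. That branch is disjoint from $\Supp \ga$, and $\nu$
contains $\eta'$ in addition. This contradicts the choice of~$\mu$.

Hence $\Upsilon_0(\Ga) = (\mr M,\pi,\sim)$, and
Proposition~\ref{bijection} is proved. \qed

\section{Classification up to conjugation}\label{conjugacy}

\subsection{}

Let $H = S \ltimes N$ be spherical and standardly embedded in $B$. An
active root $\al$ is \emph{regular} if no other active root has the
same restriction to $S$. By~\eqref{equations}, a positive root $\al$
is regular active exactly when $\mf n \subset \bigoplus_{\ga \in
\De_+ \setminus \{\al\}} \mf g_\ga$. If such an $\al$ is simple and
$\si \in N_G(T)$ represents $r_\al$, then $\si H \si^{-1}$ is again
standardly embedded in $B$, because $r_\al$ permutes $\De_+ \setminus
\{\al\}$. The passage from $H$ to $\si H \si^{-1}$ is the
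\emph{elementary transformation with center}~$\al$.

\begin{theorem}\label{thm_conjugacy}
Let $H, H'$ be connected solvable spherical subgroups standardly
embedded in $B$. They are conjugate in $G$ if and only if some
sequence of elementary transformations, possibly empty, takes $H$ to
a $T$-conjugate of~$H'$.
\end{theorem}

\begin{proof}
Only necessity needs proof. Let $H' = S' \ltimes N' = gHg^{-1}$.
Multiplying $g$ on the left by an element of $H'$, we arrange
$gSg^{-1} = S'$. By Theorem~\ref{thm_criterion}, zero is not a weight
of $S$ in $\mf u/\mf n$, so the centralizer $Z_U(S)$ equals $Z_N(S)$.
The same holds for $H'$, whence $gZ_U(S)g^{-1} = Z_U(S')$. In the
connected reductive group $Z_G(S)$, the subgroup $TZ_U(S)$ is a Borel
subgroup and so is the normalizer of $Z_U(S)$. Therefore $g$
conjugates $TZ_U(S)$ to $TZ_U(S')$. The maximal tori $gTg^{-1}$ and
$T$ of the latter group are conjugate under $Z_U(S') \subset H'$. So
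we may assume $g \in N_G(T)$.

We use induction on the length of the image $w \in W$ of $g$. If $w$
is trivial, then $g \in T$. Otherwise choose $\al \in \Pi$ with
$w\al$ negative. Since $\Ad(g)\mf n \subset \mf u$, the elements of
$\mf n$ have no component in $\mf g_\al$. Thus $\al$ is a regular
active root. The elementary transformation with center $\al$ replaces
$w$ by the shorter element $wr_\al$.
\end{proof}

\begin{remark}
For a nonempty sequence the element of $T$ can be absorbed into the
last representative $\si$, which gives the wording
of~\cite[Theorem~6]{Av1}. For the empty sequence, conjugation by $T$
has to be understood there too. For example, the Borel subgroup of
the diagonal in $\mr{SL}_2 \times \mr{SL}_2$ has no regular active
roots and is not normalized by~$T$.
\end{remark}

\subsection{}

The classification is now proved. We add that elementary
transformations take a simple form on markings.

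\begin{proposition}\label{reflection}
Let $H = S \ltimes N_\Ga$ be spherical. A node $\al$ is a regular
active root if and only if $\al \in \Pi_0$, $[\al] = \{\al\}$, and
$\al$ emits no arrow. The elementary transformation with center $\al$
replaces $m(\be,\al)$ by $a(\be,\al) - m(\be,\al)$ for all $\be \in
\Pi_0 \setminus \{\al\}$ and leaves the rest of $\Ga$ unchanged.
\end{proposition}

\begin{proof}
The first condition says that $\Psi_{[\al]} = \{\al\}$. For the
second assertion, note that $\Ga$ can be read off from $H$: the set
$\Pi_0$ is the union of the supports of the active roots, and
by~\eqref{recursion} each $\be \in \Pi_0$ has the expansion
$\tau(\be) = \vf_{[\be]} - \sum_C m(\be,C)\vf_C$ in the weights of
$\mf u/\mf n$. The transformation keeps the active root $\al$ and
applies $r_\al$ to the others, so it preserves $\Pi_0$. Identify $\si
S \si^{-1}$ with $S$ by means of $\si$. Then $\vf_{[\al]} =
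\tau(\al)$ changes sign, the other $\vf_C$ are preserved, and
$\tau(\be)$ becomes $\tau(r_\al\be) = \tau(\be) +
a(\be,\al)\tau(\al)$. Comparing the expansions gives the result.
\end{proof}

\section{Examples}\label{examples}

Let $G$ be of type $\ms D_5$, with the chain $\al_1, \al_2, \al_3$
and with $\al_4, \al_5$ attached to $\al_3$. Take the classes
$\{\al_4,\al_5\}$, $\{\al_1,\al_3\}$, $\{\al_2\}$ with variables $x,
y, z$, and the arrows $\al_2 \to \{\al_1, \al_3\}$ and $\al_3 \to
\{\al_4, \al_5\}$. Then
$$
D_{\al_1} = \pd_y, \qquad D_{\al_2} = y\,\pd_z, \qquad D_{\al_3} =
x\,\pd_y, \qquad D_{\al_4} = D_{\al_5} = \pd_x.
$$
The only source is $\al_2$, so $\mr M$ consists of the three
equivalent roots $\al_1 + \al_2$, $\al_2 + \al_3 + \al_4$, and $\al_2
+ \al_3 + \al_5$. The first is in position $(\mr E1)$ with each of
the others, and the last two are in position $(\mr E2)$.

Let $G$ be of type $\ms G_2$, with $\al_1$ short. There are nine
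markings. Three have $\Pi_0 \ne \Pi$, one has $\al_1 \approx \al_2$,
and one has the arrow $\al_1 \to \al_2$. The remaining four, $\Ga_0,
\ldots, \Ga_3$, have $m(\al_2,\al_1) = 0, \ldots, 3$. By
Proposition~\ref{reflection}, the only changes caused by elementary
transformations exchange $\Ga_k$ with $\Ga_{3-k}$, and $\Ga_0$ with
the marking $\al_1 \to \al_2$. This leaves six classes, in agreement
with the count in~\cite[\S\,7]{Av1}.

\end{document}
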